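# Kodaira's table in every dimension and genus one fibred Calabi–Yau threefolds of large index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the curves that occur as fibres of a flat genus one fibration between smooth varieties of any dimension, when the canonical bundle is pulled back from the base. If there is a rational section, every fibre is a contraction of a Kodaira fibre. In general there are two further series, and every fibre already occurs over a base of dimension three. The simplest new fibre is a rational curve of arbitrary multiplicity $m$. From it we construct smooth simply connected Calabi–Yau threefolds with a genus one fibration of multisection index $m$, for $7\le m\le 18$ and for $m=22$. We also give a flat example of index $7$ over a Hirzebruch surface with no multiple fibres.

## 0. Introduction and outline.

**Introduction.**

Hu, Liu and Yau [H-L-Y] described all the fibres of a toric morphism and applied this to an elliptic Calabi–Yau fourfold. They identified its degenerate fibres over divisors by Kodaira's table, and in their Problem 5.2 they raised the question of extending that table to bases of higher dimension. The question reappears as Open Question 7.2 of [A-E-F-S].

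Miranda [Mi] listed the fibres of certain birational models of elliptic threefolds, and further non-Kodaira fibres came from F-theory, e.g. [E-Y]. For flat crepant resolutions of Weierstrass models, the fibres are expected to be contractions of Kodaira fibres. Cattaneo [Ca] proved this for threefolds. Without a section, isolated multiple fibres appear, and these were studied for threefolds in [D-G] and [Gr2].

Our first theme is the table itself, in all dimensions and with no section assumed (Theorem 2.1.2). It confirms the expectation above, and it contains fibres of unbounded multiplicity that are not contractions of Kodaira fibres. The main step shows that the Weierstrass coefficients of the Jacobian never vanish to orders $(5,7)$ at a point. Following Reid's method of general hyperplane sections, we then read off the fibre from the surface over a general curve.

Our second theme is the multisection index of a genus one fibred Calabi–Yau threefold, which governs the discrete gauge symmetry of the associated F-theory model. It is bounded ([Gr1], [E-F-G-M-S]), but no explicit bound is known. Index $5$ is reached in [K-S-S], and the survey of examples in [P-S] stops there. Free quotients give multiple fibres of multiplicity up to $6$ [A-G-O]. We know of no published example beyond $6$.

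Placing the simplest new fibre over a weighted projective plane gives every index from $7$ to $18$, and also $22$ (Theorem 3.3.1). With canonical singularities allowed, the index grows doubly exponentially in the dimension. These fibrations may have singular bases and isolated multiple fibres. Theorem 4.1 gives index $7$ with neither, and hence an element of order $7$ in a Tate–Shafarevich group.

**Convention 0.1 [Calabi–Yau fibration].** We work over $\mathbb C$. A *Calabi–Yau fibration* is a flat projective morphism $\pi:X\to B$ of smooth varieties whose general fibre is a connected curve of genus one, and for which $\omega_X$ is pulled back from $B$. We put $d=\dim B$. Fibres carry their scheme structure.

**Convention 0.2 [index].** The *index* of a genus one fibration is the greatest common divisor of the degrees of the divisors on its generic fibre.

**Outline.**

1. Essential background.
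2. The fibres of a Calabi–Yau fibration.
3. Calabi–Yau varieties of large index.
4. A flat example of index seven.
5. Remarks on further study.

## 1. Essential background.

For singularities of pairs and the minimal model program we follow [K-M]. We write $A(E)$ for the log discrepancy of a divisor $E$, and lci for local complete intersection.

• **Genus one fibrations over a disc.** See [Kod] and [B-H-P-V, Ch. V].

**Fact 1.1 [Kodaira].** *Let $Y_0\to\Delta$ be a relatively minimal genus one fibration over a disc with coordinate $t$, smooth over $\Delta\setminus0$, with central fibre $m\Gamma$ and $\Gamma$ primitive. Let $\omega$ be a meromorphic relative $1$-form with no zero or pole over $\Delta\setminus 0$. Write the Jacobian as $y^2=x^3+fx+g$ with $\omega=dx/y$, and put*
$$\kappa=\min(\operatorname{ord}f/4,\ \operatorname{ord}g/6),\qquad k=\lfloor\kappa\rfloor .$$
*Then*
$$\operatorname{div}(dt\wedge\omega)=(m-1-mk)\,\Gamma. \tag{1}$$
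*The curve $\Gamma$ has a component of multiplicity one. We have $m=1$ if and only if the generic fibre has a $\mathbb C((t))$-point. If $m>1$, then $\kappa$ is an integer and $\Gamma$ has type $I_n$ with $n\ge0$.*

• **Arcs.** See [E-L-M] and [dF-E-I].

**Fact 1.2 [cylinders].** *Let $Z$ be an irreducible closed cylinder of arcs through a point of a smooth variety. The order of vanishing along its generic arc is $q\cdot\operatorname{ord}_E$ for a divisor $E$ over the variety and an integer $q\ge1$. The codimension of $Z$ in the arc space is at least $qA(E)$.*

• **Surface singularities.** See [La] and [SB].

**Fact 1.3 [embedding dimension].** *Consider a simple elliptic or cusp singularity whose exceptional curve on the minimal resolution has square $-r$. It has embedding dimension $\max(3,r)$, and it is lci if and only if $r\le4$. An lci semi-log canonical surface has embedding dimension at most $4$.*

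• **Deformations.** For an lci space $V$ inside a smooth $U$, put $\mathcal T^1_V=\operatorname{coker}(T_U|_V\to N_{V/U})$. Its fibre at $p$ has dimension $\operatorname{embdim}_pV-\dim V$. A deformation of $V$ over a smooth base has smooth total space at $p$ exactly when the Kodaira–Spencer map surjects onto this fibre.

**Fact 1.4 [smoothing].** *Let $X$ be a $\mathbb Q$-factorial terminal projective threefold with $K_X\sim0$ and $H^1(\mathcal O_X)=0$.*

*(a) $X$ is smoothable* [N-S].

*(b) A genus one fibration on $X$ extends to every small deformation, unless a quasi-étale cover of $X$ is a product with an elliptic curve as a factor* [Ko2, Sec. 5].

## 2. The fibres of a Calabi–Yau fibration.

The table is stated in Sec. 2.1. The main estimate is proved in Sec. 2.2, and the proof is completed in Sec. 2.3.

### 2.1 The table.

**Definition 2.1.1 [types K, H, G].** Start from $Y_0\to\Delta$ as in Fact 1.1. We define three types of surfaces $S\to\Delta$.

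*Type K (Kodaira).* Here $m=1$, and $S$ is obtained by contracting a proper subset of the components of $\Gamma$.

For the other two types $m\ge2$. By (1), $Y_0$ carries a $2$-form $\sigma$ with divisor $-\Gamma$. Blow up $r\ge0$ points in succession, each on the polar curve of $\sigma$. On the resulting surface $Y$ we have $\operatorname{div}\sigma=-D$ and $D^2=-r$. The curve $D$ is smooth elliptic if $n=0$, and is a cycle of rational curves if $n\ge1$. Form a normal surface $S^\nu$ by contracting some components of $D$, none of them a $(-1)$-curve, and some $(-2)$-curves disjoint from $D$.

*Type H (Halphen).* All of $D$ is contracted, $1\le r\le4$, and $S=S^\nu$.

*Type G (glued).* Part of $D$ survives. The surface $S$ is obtained by gluing this part to itself along an involution of its normalization that changes the sign of the residue of $\sigma$. We require that $S$ be lci, that its double curve $C$ satisfy $H^1(\mathcal O_C)=0$, and that $\mathcal T^1_S$ be globally generated. For $n=0$ these requirements say exactly that $r\le4$ (Lemma 2.3.2).

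In each case $\omega_S$ is trivial.

| Type | Fibre of $Y_0$ | Non-Du Val locus of $S$ | Central fibre of $S$ |
|---|---|---|---|
| K | not multiple | empty | contraction of a Kodaira fibre; multiplicities at most $6$ |
| H | ${}_mI_n$, $m\ge2$ | one simple elliptic or cusp point | at most four rational components; multiplicities divisible by $m$ |
| G | ${}_mI_n$, $m\ge2$ | the double curve | multiplicities divisible by $m$ |

**Theorem 2.1.2 [the table].**

*(a) Let $\pi:X\to B$ be a Calabi–Yau fibration and $b\in B$. The preimage $S$ of a general smooth curve germ through $b$ has type K, H or G. It has type K if $\pi$ has a rational section, or if the multiplicities of the components of $\pi^{-1}(b)$ have no common factor.*

*(b) Conversely, the central fibre of any surface of type K, H or G is a fibre of a Calabi–Yau fibration with $d=3$. One can take $d=2$ for type K, and for type H with $r\le3$.*

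In (a), "general" refers to the $N$-jet of the germ for large $N$. For small $m$, one curve can be the central fibre of surfaces of different types.

Taking type H with $n=0$ and $r=1$ gives:

**Corollary 2.1.3 [unbounded multiplicity].** *For every $m\ge2$ there is a Calabi–Yau fibration of a smooth quasi-projective threefold with a fibre that is a rational curve of multiplicity $m$.*

### 2.2 The order of vanishing of the Jacobian.

Shrink $B$ around $b$ so that $\omega_B$ is trivial and $\omega_{X/B}$ has a generator $\omega$. Over the open set $B^\circ$ where $\pi$ is smooth, $\omega$ determines Weierstrass coefficients $f,g$ of the Jacobian.

Over a general curve transverse to a divisor of $B$, the preimage in $X$ is a smooth surface on which $dt\wedge\omega$ has no zero or pole. By (1), $m=1$ and $k=0$ there. Hence $f$ and $g$ are regular on $B$.

Let $\gamma:\Delta\to B$ be an arc with $\gamma(\Delta\setminus0)\subset B^\circ$, and put $S_\gamma=X\times_B\Delta$. This is an integral lci surface, and $dt\wedge\omega$ generates $\omega_{S_\gamma}$. Write $m(\gamma)$ and $k(\gamma)$ for the invariants of its relatively minimal model.

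**Lemma 2.2.1 [Du Val slices].** *If $k(\gamma)=0$, then $S_\gamma$ has type K. In particular $m(\gamma)=1$.*

*Proof.* By (1), the generator $dt\wedge\omega$ is holomorphic on the minimal model, hence on every resolution of $S_\gamma$. So the conductor is trivial and $S_\gamma$ has canonical singularities. Its minimal resolution has trivial canonical bundle. That resolution is therefore relatively minimal, and (1) gives $m=1$. □

It follows that $B^\circ=\{4f^3+27g^2\ne0\}$.

For a divisor $E$ over $B$, put $\kappa(E)=\min(\operatorname{ord}_Ef/4,\operatorname{ord}_Eg/6)$. Let $m(E)$ be the value of $m(\gamma)$ on a general arc transverse to $E$.

**Lemma 2.2.2 [discrepancy].** *The number $m(E)\,\big(A(E)-\lfloor\kappa(E)\rfloor\big)$ is at least the codimension of the centre of $E$ in $B$.*

*Proof.* Realize $E=\{s=0\}$ on a smooth model $B'$ of $B$. Spread out the minimal regular model of the generic fibre over $\mathcal O_{B',E}$ to a family $X'\to B'$, shrinking $B'$ as needed. Let $E'$ be a component of the preimage of $E$ with multiplicity $m=m(E)$.

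Up to a unit, the generator of $\omega_X$ is $s^{A(E)-1}ds\wedge du\wedge\omega$, where $u$ denotes the remaining coordinates on $B'$. By (1), its order along $E'$ is $m(A(E)-\lfloor\kappa(E)\rfloor)-1$. So the number in the statement is the log discrepancy of $E'$ over $X$.

As $X$ is smooth, this log discrepancy is at least the codimension of the centre of $E'$. By flatness, that codimension is at least the codimension of the centre of $E$. □

Fix local coordinates at $b$. Let $\mathbb A_N=\mathbb C^{dN}$ be the space of arcs $\gamma(t)=\sum_{i=1}^N\gamma_it^i$, with $\mathbb C^*$ acting by rescaling $t$. A *cone* is an irreducible closed $\mathbb C^*$-invariant subset $Z\subset\mathbb A_N$. We identify it with its preimages for larger $N$, and take $N$ as large as needed. Put $c(Z)=d+\operatorname{codim}_{\mathbb A_N}Z$, its codimension in the arc space of $B$.

Let $(q,E)$ be attached to $Z$ by Fact 1.2. A general $\gamma\in Z$ meets $E$ at a general point with contact order $q$, and $k(\gamma)$ equals
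$$k(Z):=\lfloor q\,\kappa(E)\rfloor .$$
Such an arc lifts to $X'$ exactly when $m(E)$ divides $q$. Indeed, all multiplicities over $E$ are divisible by $m(E)$, and at a general point of $E'$ the function $s$ is the $m(E)$-th power of a coordinate.

Call $Z$ *split* if $m(E)$ divides $q$, or equivalently if $m(\gamma)=1$ for general $\gamma\in Z$.

**Lemma 2.2.3 [split cones].**

*(a) If $Z$ is split, then $c(Z)-k(Z)\ge d$.*

*(b) There is an $\varepsilon>0$ with $c(Z)-k(Z)\ge\varepsilon\,k(Z)$ for all cones $Z$.*

*Proof.* Fact 1.2 gives $c(Z)-k(Z)\ge q\,(A(E)-\kappa(E))$.

(a) If $m(E)>1$, then $\kappa(E)$ is an integer and $q\ge m(E)$, so Lemma 2.2.2 gives the claim. If $m(E)=1$, that lemma gives $A(E)-\kappa(E)>d-1$, and $c(Z)-k(Z)$ is an integer.

(b) Lemma 2.2.2 gives $A(E)>\kappa(E)$ for every $E$. So the ideal $(f^3,g^2)$ has log canonical threshold greater than $1/12$. Hence there is an $\varepsilon>0$ with $A(E)\ge(1+\varepsilon)\kappa(E)$ for all $E$. □

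**Proposition 2.2.4 [main estimate].** *Every cone satisfies $c(Z)-k(Z)\ge d-1$.*

*Proof.* Suppose not. By Lemma 2.2.3(b), among the cones with $c(Z)-k(Z)\le d-2$ we can choose $Z$ with $k=k(Z)$ maximal. Then $k\ge2$ and $Z$ is not split.

It suffices to find a cone $Z'\subset Z$ of codimension one that is split or has $k(Z')>k$. Since $k(Z')\ge k$ always, the first case contradicts Lemma 2.2.3(a). The second contradicts maximality.

Let $\varphi(\gamma)$ be the coefficient of $t^{4k}$ in $f\circ\gamma$, and $\psi(\gamma)$ that of $t^{6k}$ in $g\circ\gamma$. These are homogeneous functions on $Z$ of positive weight. If both vanish on a cone $Z'\subset Z$, then either $k(Z')>k$, or $\kappa$ is not an integer on the general arc of $Z'$ and $Z'$ is split by Fact 1.1. In particular they do not both vanish on $Z$.

*Case 1: $\varphi^3$ and $\psi^2$ are linearly dependent on $Z$.* Take one of them that is not identically zero. Its zero set contains $0$, so it has a component $Z'$ of codimension one. Both functions vanish on $Z'$, and we are done.

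*Case 2: they are independent.* On $Z^\circ=\{4\varphi^3+27\psi^2\neq0\}$, the Jacobian along $\gamma$ has good reduction
$$E_\gamma:\ y^2=x^3+\varphi(\gamma)x+\psi(\gamma),$$
and $j(E_\gamma)$ is not constant.

*Step 1: a map to a modular curve.* Fix a relatively ample line bundle on $X$, of degree $e$ on the fibres. Over $B^\circ$, consider the points $x$ of a fibre for which $\mathcal O(ex)$ is isomorphic to this bundle. They form a torsor $T$ under the $e$-torsion $J[e]$ of the Jacobian.

For $\gamma\in Z^\circ$, the local system $J[e]$ is constant on a small punctured disc. So the monodromy of $T$ is translation by a point $P_\gamma\in E_\gamma[e]$. This point varies continuously with $\gamma$. It is therefore an algebraic section of a finite étale cover of $Z^\circ$, of constant order $\ell$. We obtain a nonconstant $\mathbb C^*$-invariant morphism $Z^\circ\to X_1(\ell)$.

*Step 2: the choice of $Z'$.* Let $\infty\in X_1(\ell)$ be the cusp near which the pairs are $(\mathbb C^*/\mathsf q^{\mathbb Z},\exp(2\pi i/\ell))$. The closure of the graph in $(Z\setminus0)\times X_1(\ell)$ is compact modulo $\mathbb C^*$, so it maps onto $X_1(\ell)$. A component of its fibre over $\infty$ gives a cone $Z'\subset Z$ of codimension one. On $Z'$ we have $4\varphi^3+27\psi^2=0$.

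If $\varphi$ and $\psi$ vanish on $Z'$, we are done. Otherwise we show that $Z'$ is split. Raising $N$ only multiplies our spaces by an affine space along which $(E_\gamma,P_\gamma)$ is constant. So a general $\gamma_0\in Z'$ meets $B^\circ$ and has $\varphi\psi\neq0$. Choose a holomorphic family $\gamma_s$ in $Z$ through $\gamma_0$, with $\gamma_s\in Z^\circ$ for $s\ne0$ and with $(E_{\gamma_s},P_{\gamma_s})\to\infty$.

*Step 3: monodromy on a bidisc.* On a small bidisc with coordinates $(s,t)$, the functions $t^{-4k}f(\gamma_s(t))$ and $t^{-6k}g(\gamma_s(t))$ are holomorphic units. They define a family of cubics that is nodal at the origin. So the Jacobian is a Tate curve $\mathbb C^*/\mathsf q^{\mathbb Z}$, with $\mathsf q(s,t)$ holomorphic and $\mathsf q(0,0)=0$. Over $U=\{t\,\mathsf q\ne0\}$, the quotient $T/\mu_e$ is a $\mathbb Z/e$-torsor. Let $\chi:H_1(U)\to\mathbb Z/e$ be its monodromy.

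Consider a zero of $\mathsf q$ in a slice $s=\text{const}$. We claim that *$\chi$ vanishes on a small loop around it if and only if $m=1$ there.*

Let $K$ be the field of Laurent series at that point. The curve has a $K$-point exactly when $[T]\in H^1(K,J[e])$ lies in the image of the Kummer map of $J(K)=K^*/\mathsf q^{\mathbb Z}$. This image is the image of $H^1(K,\mu_e)=K^*/K^{*e}$, which is the kernel of the map to $H^1(K,\mathbb Z/e)$. This proves the claim.

Choose $\rho>0$ so that $\mathsf q(0,t)\neq0$ for $0<|t|\le\rho$, and fix a small $s\neq0$. The circle $|t|=\rho$ in the slice $0$ is homologous in $U$ to the same circle in the slice $s$. The latter is the sum of a loop around $t=0$ and loops around the zeros of $\mathsf q(s,\cdot)$.

- On the loop around $t=0$, the value of $\chi$ is the class of $P_{\gamma_s}$ modulo $\mu_e$. This is zero by the choice of cusp.
- At a zero of $\mathsf q(s,\cdot)$ we have $t\ne0$, hence $f\ne0$. Lemma 2.2.1 gives $m=1$, so $\chi$ vanishes on that loop by the claim.

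Thus $\chi$ vanishes on the circle in the slice $0$. By the claim, $m(\gamma_0)=1$, so $Z'$ is split. □

**Corollary 2.2.5 [order at most $(4,6)$].** *We have $\min(\operatorname{mult}_bf/4,\ \operatorname{mult}_bg/6)\le1$. If equality holds, then $m(\gamma)\ge2$ for a general arc through $b$.*

*Proof.* Take $Z=\mathbb A_N$, for which $c(Z)=d$. Proposition 2.2.4 gives $k(Z)\le1$. If $k(Z)=1$, then $Z$ is not split by Lemma 2.2.3(a), and the minimum is an integer by Fact 1.1. □

### 2.3 Proof of Theorem 2.1.2.

Write $p:S\to\Delta$ for the surface and $F$ for its central fibre.

**Lemma 2.3.1 [functions on the fibre].** *Let $S$ be an lci surface built as in Definition 2.1.1, without imposing the conditions on $C$ and $\mathcal T^1_S$. Then $h^0(\mathcal O_F)=1$ if and only if $S$ is normal or $H^1(\mathcal O_C)=0$.*

*Proof.* The equality $h^0(\mathcal O_F)=1$ means that $R^1p_*\mathcal O_S$ is torsion free. The first direct image of $\mathcal O_{S^\nu}$ embeds in that of a resolution, which is locally free. This settles the normal case.

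Otherwise, duality for the normalization $\nu$ gives an exact sequence
$$0\to\mathcal O_S\to\nu_*\mathcal O_{S^\nu}\to\omega_C\to0.$$
So the torsion of $R^1p_*\mathcal O_S$ is $H^0(\omega_C)=H^1(\mathcal O_C)^*$. □

**Lemma 2.3.2 [type G with $n=0$].** *If $n=0$, the requirements in type G hold if and only if $r\le4$.*

*Proof.* The involution $\iota$ of $D$ reverses the holomorphic $1$-form. So it has a fixed divisor $R$ of degree $4$, and $C=\mathbb P^1$. Along $C$ the surface has normal crossings and four pinch points $y^2=xa^2$, normalized by $x=z^2$, $y=za$. In particular it is lci.

Modulo a subsheaf of finite length, $\mathcal T^1_S$ is a line bundle on $C$. The local equation is $(y-za)(y+za)$, and each factor restricts to $\pm2za$ on the other branch. Hence this line bundle pulls back to $N_D\otimes\iota^*N_D(2R)$ on $D$, which has degree $8-2r$. So $\mathcal T^1_S$ is globally generated exactly when $r\le4$. □

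*Proof of Theorem 2.1.2(a).* If $k(\gamma)=0$ for the general arc, apply Lemma 2.2.1. Otherwise Corollary 2.2.5 gives $k=1$ and $m\ge2$. In that case there is no rational section, and all multiplicities of $F$ are divisible by $m$. It remains to show that $S$ then has type H or G.

By (1), the generator $\sigma=dt\wedge\omega$ of $\omega_S$ has divisor $-\Gamma$ on $Y_0$. The pair $(Y_0,\Gamma)$ is log canonical, so $\sigma$ has at most simple poles on every model. Hence the conductor of $S$ is reduced and $S$ is semi-log canonical.

Let $Y$ be the minimal resolution of the normalization $S^\nu$. By minimality, $D=-\operatorname{div}\sigma$ is effective on $Y$. So each blow-up in $Y\to Y_0$ is centred on the polar curve. A curve outside $D$ that is contracted by $Y\to S^\nu$ meets both $K_Y$ and $D=-K_Y$ nonnegatively. It is therefore a $(-2)$-curve disjoint from $D$.

If all of $D$ is contracted, then $S$ is normal, and $r\le4$ by Fact 1.3. This is type H.

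If not, $S$ is glued from $S^\nu$ by an involution, which reverses the residue because $\sigma$ descends. The normal bundle of $S$ in $X$ is trivial and surjects onto $\mathcal T^1_S$. Finally, $R^1\pi_*\omega_X\cong\omega_B$ by [Ko1, Prop. 7.6]. Base change gives $h^1(\mathcal O_F)=1$, hence $h^0(\mathcal O_F)=1$. By Lemma 2.3.1, $H^1(\mathcal O_C)=0$. This is type G. □

*Proof of Theorem 2.1.2(b).* The curve $F$ is projective and lci, with $\omega_F\cong\mathcal O_F$ and $h^0(\mathcal O_F)=1$. By duality, a globally generated sheaf on $F$ has $H^1=0$ unless it surjects onto $\mathcal O_F$.

There is an exact sequence
$$0\to\mathcal O_V\to\mathcal T^1_F\to\mathcal T^1_S\otimes\mathcal O_F\to0,$$
where $\mathcal O_V$ is the image of $N_{F/S}=\mathcal O_F$. The ideal of $V$ in $F$ contains $\xi(t)$ for every local vector field $\xi$ on $S$. At a general point of $F$ there are two possibilities.

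- $S$ is smooth and $t=u^a$. Take $\xi=\partial_u$.
- $S=\{uv=0\}$ and $t=u^a+v^{a'}$. Take $\xi=u\partial_u$.

In both cases $\xi(t)\neq0$ in $\mathcal O_F$, so $V\ne F$. At the same points, $\mathcal T^1_S\otimes\mathcal O_F$ is respectively zero and $\mathcal O_C$. Thus both outer terms are globally generated, and neither surjects onto $\mathcal O_F$. It follows that $\mathcal T^1_F$ is globally generated and $H^1(\mathcal T^1_F)=0$.

Embed $F$ in a projective space with $H^1(\mathcal O_F(1))=0$. The restricted tangent bundle has no $H^1$. Hence the normal bundle $N_F$ has $H^1(N_F)=0$, and $H^0(N_F)\to H^0(\mathcal T^1_F)$ is onto. In particular the Hilbert scheme is smooth at $F$.

By Fact 1.3, the fibres of $\mathcal T^1_F$ have dimension at most $3$, and at most $2$ off a finite set. So three general sections generate $\mathcal T^1_F$. For type K, and for type H with $r\le3$, both bounds drop by one and two sections suffice. Map a smooth pointed variety $B$ to the Hilbert scheme with these sections as Kodaira–Spencer classes. After shrinking $B$, the induced family $X\to B$ has smooth total space.

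All nearby fibres have $h^0(\mathcal O)=h^1(\mathcal O)=1$. So the general fibre is a smooth connected curve of genus one, and the generator of $\omega_F$ extends to a generator of $\omega_{X/B}$. □

## 3. Calabi–Yau varieties of large index.

We give the fibre of Corollary 2.1.3 a model with a $\mathbb C^*$-action, built from Halphen pencils. The action lets us transport the model to compact toric bases.

### 3.1 A homogeneous model.

Fix $m\ge7$, an elliptic curve $D:\ y^2=x^3+\alpha x+\beta$ with $\alpha\beta\neq0$ and origin $o$, and a point $p\in D$ of order $m$. For $b=(b_4,b_5,b_6)\in\mathbb C^3$, let $V_b\subset\mathbb P(1,1,2,3)$ be the surface
$$y^2=x^3+(\alpha z^4+b_4w^4)\,x+\beta z^6+b_5zw^5+b_6w^6 .$$
Its anticanonical curve $w=0$ is $D$, with normal bundle $\mathcal O_D(o)$. The surface $V_0$ is a cone over $D$. For $b\ne0$ the two coefficients have no common zero of orders $(4,6)$, so $V_b$ has Du Val singularities.

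Let $\overline Y_b$ be the blow-up of $V_b$ at $p$, with exceptional curve $\Sigma$. The strict transform of $D$, still written $D$, has normal bundle $\mathcal O_D(o-p)$, of order $m$. In this section we put $Y_b=\overline Y_b\setminus D$, and we write $\mathcal Y\subset\overline{\mathcal Y}$ for the families over $\mathbb C^3$. The variety $\mathcal Y$ is smooth: each $V_b$ is smooth along $D$, and in the chart $w=1$ one can solve for $b_6$.

Let $\mathbb C^*$ act on $(w,z,x,y,b_4,b_5,b_6)$ with weights $(0,1,2,3,4,5,6)$. The form $\sigma=dz\wedge dx/y$ generates $\omega_{\mathcal Y/\mathbb C^3}$ and has weight $0$.

**Lemma 3.1.1 [Halphen function].** *There is a function $t$ on $\mathcal Y$, of weight $m$, such that $(b,t):\mathcal Y\to\mathbb C^4$ is a Calabi–Yau fibration. The divisor $\Sigma$ is relatively ample of degree $m$. The fibre over the origin is $\mathbb P^1$ with multiplicity $m$. The fibre $D'$ over $(b,t)=(0,1)$ is smooth, and $\mu_m$ acts on it faithfully by translations.*

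*Proof.* We have $H^1(\mathcal O_{\overline Y_b})=0$, and $\mathcal O_D(iD)$ has no cohomology for $0<i<m$. So $H^1(\mathcal O((m-1)D))=0$ on each $\overline Y_b$, and hence on $\overline{\mathcal Y}$.

Let $t_m(z,x,y)$ be a form of degree $m$ cutting out $mp$ on $D$. The leading term of $t_m/w^m$ generates $\mathcal O_D(mD)$. It lifts to a section $t$ of $\mathcal O(mD)$ on $\overline{\mathcal Y}$, which we may take of weight $m$.

On each $\overline Y_b$, the sections $1$ and $t$ span the complete linear system $|mD|$. This is a free pencil with connected fibres of arithmetic genus one. So $(b,t)$ is projective and equidimensional, hence flat. Every complete curve in $Y_b$ meets $\Sigma$, because $V_b\setminus D$ is affine. Also $\Sigma\cdot mD=m$.

For $b=0$ we have $t=t_m/w^m$. Its zero divisor is $m$ times the strict transform of the ruling through $p$. Off this divisor, $Y_0$ is smooth and $\mathbb C^*$ acts freely. So $D'$ is a smooth genus one curve on which $\mu_m$ acts freely, hence by translations. □

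The relative form $\omega=\sigma/dt$ has weight $-m$. So $f$ and $g$ have weights $4m$ and $6m$.

### 3.2 Fibrations over weighted projective spaces.

Let $d\ge2$. Give $s=(s_0,\dots,s_d)$ positive weights $a=(a_0,\dots,a_d)$ with
$$\gcd(a_0,\dots,a_d)=1,\qquad a_0+\dots+a_d=m.$$
Choose very general forms $b_4(s),b_5(s),b_6(s),\tau(s)$ of degrees $4,5,6,m$, taking a form to be zero if its degree has no monomial. Let $\widehat X$ be the pullback of $\mathcal Y$ along $(b,\tau):\mathbb C^{d+1}\setminus0\to\mathbb C^4$, and put
$$X=\widehat X/\mathbb C^*\longrightarrow\mathbb P(a).$$

Call $a$ *admissible* if the following two conditions hold at each $s\ne0$ with $b(s)=0$.

1. Either $\tau(s)\ne0$ or $db_6(s)\ne0$.
2. If all forms of degree $m$ vanish at $s$, then $db_6(s)$ is nonzero on the tangent space of the $(\mathbb C^*)^{d+1}$-orbit of $s$.

**Proposition 3.2.1 [canonical models].** *If $a$ is admissible, then $X$ is a simply connected projective variety of dimension $d+1$ with canonical singularities. It has $K_X\sim0$ and $H^i(\mathcal O_X)=0$ for $0<i\le d$. Its genus one fibration has index $m$.*

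*Proof.*

*(a) Singularities.* Let $U\subset\mathbb C^{d+1}\setminus 0$ be the open set where $b\ne0$ or $db_6\neq0$. Off $U$ we have $b=0$ and $\tau\ne0$, so the fibres of $\widehat X$ are smooth there.

Let $W\to U$ be the family of the surfaces $Y_{b(s)}$. It is Gorenstein and canonical. Indeed, where $b\ne0$ it is a family of Du Val surfaces, and where $b=0$ it is smooth.

Over $U$, the variety $\widehat X=\{t=\tau\}$ is a general member of the linear system on $W$ spanned by $t$ and the forms of degree $m$. The base ideal $\mathfrak b$ contains $t$ and $s_0\cdots s_d$.

Take a base point, lying over $s$, and let $O$ be the torus orbit of $s$. By condition 2 and the argument just given, $W|_O$ is canonical near the point. So $(W|_O,\,c\operatorname{div}t)$ is klt there for small $c>0$. Repeated inversion of adjunction [Ka] shows that
$$\big(W,\ \operatorname{div}(s_0\cdots s_d)+c\operatorname{div}t\big)$$
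is log canonical near the point. Thus $A(E)\ge(1+c)\operatorname{ord}_E\mathfrak b$ for every divisor $E$ over this neighbourhood.

It follows that $A(E)>\operatorname{ord}_E\mathfrak b$ for all divisors $E$ over $W$. By Bertini's theorem on a log resolution of $\mathfrak b$, the pair $(W,\widehat X)$ is plt. Hence $\widehat X$ is klt, and it is canonical because it is Gorenstein.

*(b) Canonical class and cohomology.* The generator $\omega\wedge ds_0\wedge\dots\wedge ds_d$ of $\omega_{\widehat X}$ has weight $-m+m=0$. Its contraction with the vector field of the action descends to a generator of $\omega_X$. Locally $X$ is a finite quotient of a canonical variety, so it is klt, and therefore canonical. It is projective because $\Sigma$ is relatively ample.

The direct images of $\mathcal O_{\widehat X}$ in degrees $0$ and $1$ are free of rank one, with generators of weights $0$ and $m$. The cohomology of $\mathcal O$ on $\mathbb C^{d+1}\setminus0$ lies in degree $0$, with weights $\ge0$, and in degree $d$, with weights $\le-m$. Taking weight zero parts gives $H^i(\mathcal O_X)=0$ for $0<i\le d$.

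*(c) Fundamental group.* Over a general curve, $\widehat X$ is a Du Val surface with trivial relative canonical bundle. So a resolution of $\widehat X$ has no multiple fibres in codimension one. The base is simply connected, so by [No, Lemma 1.5] the group $\pi_1(\widehat X)$ is generated by the loops of a general fibre.

Since $d\ge2$, the forms $f(b,\tau)$ and $g(b,\tau)$ have a common zero $s\ne0$. If $b(s)\ne0$, the fibre there is a contraction of an additive Kodaira fibre. If $b(s)=0$, it is the multiple $\mathbb P^1$. In both cases it is simply connected, and nearby fibres lie in a neighbourhood that retracts onto it. So $\widehat X$ is simply connected, and so is its quotient $X$ by a connected group.

*(d) Index.* The divisor $\Sigma$ shows that the index divides $m$.

Suppose the generic fibre has a divisor of degree $e$. The coefficients of $(b,\tau)$ are very general, and the Hilbert scheme has countably many components. So such a divisor exists over a generically finite cover of the space of coefficients. It then specializes to every member of the family whose generic fibre is smooth.

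Specialize to $b=0$ and $\tau=s_0\cdots s_d$. Over the torus of $\mathbb P(a)$ this member is
$$(D'\times T')/\mu_m,\qquad T'=\{s_0\cdots s_d=1\}.$$
Here $\mu_m$ acts freely on $T'$ because $\gcd(a_i)=1$. A divisor of degree $e$ gives a $\mu_m$-equivariant rational map $T'\dashrightarrow\operatorname{Pic}^e(D')$. This map is constant, since $T'$ is rational. A generator of $\mu_m$ acts on $\operatorname{Pic}^e(D')$ as translation by $e$ times a point of order $m$. Hence $m$ divides $e$. □

**Example 3.2.2 [admissible weights].** The following triples are admissible.

| $m$ | $a$ | $m$ | $a$ |
|---|---|---|---|
| 7 | (1,2,4) | 14 | (2,5,7) |
| 8 | (1,2,5) | 15 | (4,5,6) |
| 9 | (1,3,5) | 16 | (3,5,8) |
| 10 | (2,3,5) | 17 | (5,6,6) |
| 11 | (2,4,5) | 18 | (4,5,9) |
| 12 | (3,4,5) | 22 | (5,6,11) |
| 13 | (2,5,6) | | |

For $m\neq17$, the three weights divide three different members of the list $4,5,6,m$. Choosing pure powers of the variables shows that general forms $b_4,b_5,b_6,\tau$ have no common zero other than $0$. Both conditions follow.

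For $m=17$, the form $b_5$ is a multiple of $s_0$ and $b_6$ is a general linear form in $s_1,s_2$. Their common zeros lie in the orbit $\{s_0=0,\ s_1s_2\neq0\}$, along which $db_6\ne0$.

**Corollary 3.2.3 [growth with the dimension].** *Let $u_0=2$ and $u_{j+1}=u_j^2-u_j+1$. For each $d\ge2$ there is a simply connected Calabi–Yau variety of dimension $d+1$, with canonical singularities and a genus one fibration of index $11(u_{d-1}-1)$. These indices are $22,\ 66,\ 462,\ 19866,\dots$*

*Proof.* Put $m=11(u_{d-1}-1)$ and $a=(5,6,m/u_0,\dots,m/u_{d-2})$. The weights sum to $m$ because
$$\sum_{j\le d-2}\frac1{u_j}=1-\frac1{u_{d-1}-1}.$$
Up to scalars $b_5=s_0$ and $b_6=s_1$, so condition 1 holds. The remaining weights divide $m$, so condition 2 is vacuous. □

### 3.3 Smooth threefolds.

**Theorem 3.3.1 [large index].** *For $7\le m\le18$ and for $m=22$, there is a smooth simply connected projective threefold with trivial canonical bundle and a genus one fibration of index exactly $m$.*

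*Proof.* Take $X$ from Example 3.2.2, and let $X'\to X$ be a crepant projective $\mathbb Q$-factorial terminalization. Then $X'$ is simply connected [Ta], and it has the same generic fibre as $X$.

The singularities of $X'$ are isolated hypersurface singularities, so their links are simply connected. This has two consequences. Every Weil divisor on $X'$ is Cartier. Every quasi-étale cover is étale, hence trivial. By Fact 1.4, $X'$ has a smoothing $X''$ to which the fibration extends. The threefold $X''$ is projective because $H^2(\mathcal O_{X'})=0$.

The Milnor fibres are bouquets of $3$-spheres. So up to homotopy, $X'$ is obtained from $X''$ by attaching $4$-cells. Thus $X''$ is simply connected, and
$$\operatorname{Pic}X'=H^2(X',\mathbb Z)\cong H^2(X'',\mathbb Z)=\operatorname{Pic}X''.$$
This isomorphism preserves the degree on a general fibre. Hence $X''$ has index $m$. □

## 4. A flat example of index seven.

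The weak Fano threefold used below appears in the list of Blanc and Lamy [B-L]. Blowing up the base curve of an anticanonical pencil is a standard construction; see [C-H-N-P].

**Theorem 4.1 [order seven].** *There is a smooth simply connected Calabi–Yau threefold $X$ of Picard number $3$, with a flat genus one fibration of index $7$ over a Hirzebruch surface, such that the multiplicities in each fibre have no common factor. It represents an element of order $7$ in the Tate–Shafarevich group of its Jacobian, in the sense of* [D-G].

*Proof.*

*(a) A quartic surface.* Let $S$ be a K3 surface with Picard lattice $\mathbb ZH\oplus\mathbb ZC$, where $H^2=4$, $H\cdot C=7$ and $C^2=0$. The lattice has no class of square $-2$. Its primitive isotropic classes are $\pm C$ and $\pm(7H-2C)$.

The class $R=4H-C$ is primitive of square $8$. On $C$ and $7H-2C$, the class $H$ has degrees $7,14$ and $R$ has degrees $28,7$. By [SD], with signs chosen suitably, $H$ and $R$ are very ample and $|C|$ is an elliptic pencil. So $S$ is a quartic containing a smooth elliptic curve $C$ of degree $7$.

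*(b) A pencil of Du Val surfaces.* Let $W$ be the blow-up of $\mathbb P^3$ along $C$. Then $S\in|-K_W|$, and $|-K_W|$ cuts out the complete system $|R|$ on $S$. So $-K_W$ is free and big. It is very ample on the anticanonical model $\overline W$, because $(S,R)$ is projectively normal.

The map $W\to\overline W$ contracts no divisor. Such a divisor would miss $S$ because $R$ is ample, whereas $\operatorname{Pic}W\to\operatorname{Pic}S$ is injective. So $\overline W$ is Gorenstein terminal, and its singularities are isolated compound Du Val points.

Take a very general pencil of hyperplane sections of $\overline W$. A member through a singular point is general among the sections through that point, and the other members have at most a node. So all members have Du Val singularities, and so do their crepant preimages in $W$.

*(c) The threefold.* Blow up the base curve of the pencil in $W$. Then take the double cover branched along two smooth members. This gives a smooth threefold $X_0\to\mathbb P^1$ with $K_{X_0}\sim0$. All its fibres are irreducible K3 surfaces with at most Du Val singularities, and the very general fibre has Picard group $\mathbb ZH\oplus\mathbb ZC$. Hence $X_0$ is simply connected and has Picard number $3$.

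The exceptional divisor over $C$ gives an effective divisor on $X_0$ whose restriction to the general fibre is the nef class $C$. Its minimal model program over $\mathbb P^1$ therefore consists of flops. These preserve the smoothness of the threefold and the Du Val property of its fibres. By log abundance for threefolds [K-M-M], we reach a genus one fibration $X\to B$ over $\mathbb P^1$. Its index is $H\cdot C=7$.

The fibres of $B\to\mathbb P^1$ are reduced and irreducible of arithmetic genus $0$, so $B$ is a Hirzebruch surface. As $\rho(X/B)=1$, no divisor maps to a point of $B$. Thus $X\to B$ is flat.

*(d) The fibres.* Each fibre of $X\to B$ lies in a Du Val K3 surface. So it is a contraction of a Kodaira fibre, with multiplicities at most $6$. Their greatest common divisor divides $7$, so it is $1$.

A component of multiplicity $\mu$ gives an étale-local multisection of degree $\mu$. So étale locally on $B$, the generic fibre has a divisor of degree one, hence a rational point. Its class therefore lies in the Tate–Shafarevich group. This class is nonzero and is killed by $7$. □

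## 5. Remarks on further study.

Three questions remain open.

**Problem 5.1 [the largest index].** Is $22$ the largest index of a genus one fibred Calabi–Yau threefold? We prove no upper bound, and we have no examples of index $19$, $20$ or $21$.

**Problem 5.2 [Tate–Shafarevich groups].** Which indices above $7$ occur for flat fibrations over a smooth surface with no multiple fibres?

**Problem 5.3 [glued cycles].** For type G with $n\ge1$, Definition 2.1.1 gives a necessary and sufficient test and not a list of diagrams. Express this test in terms of the self-intersection numbers of the cycle.
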